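# An h-principle for totally nonparallel and totally skew maps, and the sharp bound 4n − α(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Harrison's conjecture: for $q\ge 7n/2$, a closed $n$-manifold has a totally nonparallel immersion in $\mathbb R^q$ if and only if its unordered two-point configuration space immerses in $\mathbb R^q$. We prove the analogous theorem for totally skew embeddings. For $n\ge2$, $n\neq3$, we deduce that $4n-\alpha(n)$ is the least dimension in which every closed $n$-manifold has a totally nonparallel immersion. The conjectured universal bound for totally skew embeddings turns out to be false unless $n$ is a power of two. We also prove a Haefliger-type theorem for general linear conditions on configurations of points, including $k$-regularity.

## 1. Introduction

Throughout, $M$ is a closed smooth $n$-manifold, connected except in Theorem A. Smooth means $C^\infty$. Write $n=n_1+\dots+n_{\alpha(n)}$ as an increasing sum of distinct powers of two, and put $P_n=\prod_i\mathbb{RP}^{n_i}$.

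A smooth map $f:M\to\mathbb R^q$ is a *totally nonparallel immersion* if $df_x+df_y:T_xM\oplus T_yM\to\mathbb R^q$ is injective whenever $x\ne y$. It is a *totally skew embedding* if, in addition, $f(x)-f(y)$ is never in the image of this map. Let $\mathrm{TN}(M)\le\mathrm{TS}(M)$ be the least possible values of $q$.

### Previous results

* Ghomi and Tabachnikov [GT] proved $\mathrm{TS}(M)\le4n+1$ by general position.
* Baralić, Prvulović, Stojanović, Vrećica and Živaljević [B+] proved $\mathrm{TS}(P_n)\ge4n-2\alpha(n)+1$. They conjectured that $\mathrm{TS}(M)\le4n-2\alpha(n)+1$ for every $M$ with $n>1$.
* Harrison [H] proved $\mathrm{TN}(M)\le4n-1$. By Davis [D], this is attained by $\mathbb{RP}^n$ when $n$ is a power of two. Harrison conjectured that, for $q\ge7n/2$, an immersion of the unordered two-point configuration space in $\mathbb R^q$ implies $\mathrm{TN}(M)\le q$.
* Norfolk [N] found a local criterion for total skewness and computed $\mathrm{TS}(\mathbb R^n)$ for $n$ a power of two. Efficient $k$-regular maps on $\mathbb R^n$ were constructed in [BJJM].

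The problem of finding h-principles for such multi-point conditions goes back to Gromov [G, pp. 51–52]; see [H, §1].

### New results

Let $B$ be the space of unordered pairs of distinct points of $M$. Let $\lambda$ be the line bundle associated with its double cover by ordered pairs. Put $E_0=TB$ and $E_1=TB\oplus\lambda$.

**Theorem A.** *Let $\epsilon\in\{0,1\}$ and $q\ge 7n/2+\epsilon$. The following are equivalent.*

*(a) $M$ has a smooth totally nonparallel immersion (if $\epsilon=0$) or totally skew embedding (if $\epsilon=1$) in $\mathbb R^q$.*

*(b) $E_\epsilon$ embeds in the trivial bundle of rank $q$.*

*(c) There is a continuous, fibrewise odd map from the sphere bundle of $E_\epsilon$ to $S^{q-1}$.*

The case $\epsilon=0$ contains Harrison's conjecture.

**Theorem B.**

1. *For every $n$, $\mathrm{TS}(P_n)\ge\mathrm{TN}(P_n)\ge4n-\alpha(n)$.*
2. *If $n=2$ or $n\ge4$, then $\mathrm{TN}(M)\le4n-\alpha(n)$ for every $M$.*
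3. *If $n\ge4$, then $\mathrm{TS}(M)\le\min\{4n-1,\;4n-\alpha(n)+1\}$ for every $M$.*

So the bound in (2) is optimal. The conjecture of [B+] is false whenever $n$ is not a power of two. It is true for closed connected manifolds when $n\ge4$ is a power of two, and then
$$\mathrm{TS}(\mathbb{RP}^n)=4n-1 .$$
To my knowledge these are the first exact values of $\mathrm{TS}$ for closed manifolds other than the circle. They correct the remark in [H, §1] that Davis's theorem gives $\mathrm{TS}(\mathbb{RP}^n)\ge4n$; that deduction would need $\lambda$ to be trivial.

The next theorem treats any number of points. A *linear condition* is a set $\mathcal C$ of nonzero distributions on $M$, with bounded order and a bounded number of support points. We require it to be semialgebraic (see §7) and invariant under nonzero scalars and diffeomorphisms. A map $f$ *satisfies* $\mathcal C$ if $\mu(f)\ne0$ for all $\mu\in\mathcal C$. It does so *stably* if all $C^\infty$-close maps do. Put $e=\dim\mathcal C-1$, and let $\overline{\mathcal C}$ be the set of nonzero limits of sequences in $\mathcal C$.

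| Maps | Requirement at any $k$ distinct points | $e$ |
|---|---|---|
| $k$-regular | linearly independent values | $k(n+1)-1$ |
| $k$-fold immersions | linearly independent tangent spaces | $2kn-1$ |
| $k$-skew embeddings | affinely independent tangent spaces | $k(2n+1)-2$ |

General position gives solutions for $q\ge e+1$.

**Theorem C.** *Let $q>e+1-n/2$. Some smooth map $M\to\mathbb R^q$ satisfies $\mathcal C$ stably if and only if there is a continuous odd map $\overline{\mathcal C}\to S^{q-1}$.*

For the multiples of $\delta_x-\delta_y$, this is Haefliger's embedding theorem [Hae], with his range $2q\ge3n+3$.

**Corollary D.** *If $n\ge3$ and $k\ge2$, then $M$ has a smooth $k$-regular map to $\mathbb R^{k(n+1)-1}$ and a $k$-skew embedding in $\mathbb R^{k(2n+1)-2}$.*

We do not settle the range $q<7n/2+\epsilon$ in Theorem A, the case $n=3$ of Theorem B(2), or the gap of one between B(1) and B(3) when $\alpha(n)\ge2$.

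### Method

We use the removal of singularities of Gromov and Eliashberg [GE], as Szűcs [Sz] and Harrison did. The main difficulty in Theorem A is at the diagonal. Second derivatives are symmetric, whereas a map as in (c) need not respect this symmetry. For this reason Theorem A does not follow from Theorem C.

Harrison proposed first constructing an immersion with nonsingular second fundamental form. We avoid that problem. We confine the failure of symmetry to a small compact set $L\subset M$, and build the last coordinates of $f$ to vanish to infinite order along $L$.

## 2. Two tools

A finitely supported distribution has, at each support point $x$, an order $\ell$ and a nonzero *symbol* in $\mathrm{Sym}^\ell T_xM$. In a smooth family of constant order, the derivative of the distribution has order-$(\ell+1)$ part equal to $\dot x$ times the symbol.

We will work on a space $X$ with a free involution $\sigma\mapsto-\sigma$, parametrizing distributions $\mu_\sigma$ with $\mu_{-\sigma}=-\mu_\sigma$. Each $h\in C^\infty(M)$ gives an odd function $\hat h(\sigma)=\mu_\sigma(h)$. We call such functions *holonomic*.

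**Replacement.** Let $G=(G_1,\dots,G_q)$ be continuous, odd and nowhere zero. Fix $i$ and put
$$\Sigma=\{G_j=0\text{ for all }j\ne i\},\qquad \Sigma^+=\Sigma\cap\{G_i>0\}.$$
Then $\Sigma$ is the disjoint union of the closed sets $\Sigma^+$ and $-\Sigma^+$. If $\hat h>0$ on $\Sigma^+$, then replacing $G_i$ by $\hat h$ keeps $G$ nowhere zero.

**Lemma 1.** *Let $\Phi,\Phi_1,\Phi_2,\dots$ be smooth sections of a vector bundle over a manifold. Suppose that the $\Phi_j$ span every fibre, and that $\sum\Phi_j$ converges absolutely in every $C^k$ norm on compact sets. Then $\Phi+\sum r_j\Phi_j$ is transverse to zero for almost every $r\in[-1,1]^{\mathbb N}$.*

*Proof.* Cover the base by countably many open sets, over each of which finitely many $\Phi_j$ span. Apply parametric transversality to those finitely many coefficients, and then Fubini's theorem. ∎

We use the lemma as follows. For $U\subset M$ open, take a dense sequence $h_j$ in $C_c^\infty(U)$ and positive numbers $\kappa_j$ decreasing fast enough. A *holonomic perturbation over $U$* adds $\sum r_j\kappa_j\hat h_j$ to a coordinate of $G$.

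Consider a system of linear equations in the values and first derivatives of that coordinate. For a holonomic function, these equations are given by finitely many distributions. If the distributions are linearly independent on $C_c^\infty(U)$, we call the system *independent*, and Lemma 1 applies. Any finite list of independent systems can be made transverse at once.

## 3. Compactifying the two-point conditions

Fix $\epsilon$. Identify the fibre of $E=E_\epsilon$ over $\{x,y\}$ with the space of distributions
$$\mu(h)=dh_x(a)+dh_y(b)+m\,(h(x)-h(y)),\tag{1}$$
where $m=0$ if $\epsilon=0$. Condition (a) asks for $f$ with $\mu(f)\ne0$ for every nonzero such $\mu$. Hence (a)⇒(b)⇒(c).

Choose a Riemannian metric. Near the diagonal write $(x,y)=(\exp_p(tu),\exp_p(-tu))$, where $|u|=1$ and $(u,t)\sim(-u,-t)$. Allowing $t=0$ gives the blow-up $\bar F$ of $M\times M$ along the diagonal, a closed manifold. Its quotient $\bar B$ by the swap $t\mapsto-t$ is a compact manifold with interior $B$, boundary $\mathbb P(TM)$, and collar coordinate $s=t^2$.

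With $H=h\circ\exp_p$, rewrite (1) in terms of $w,v\in T_pM$ and $c\in\mathbb R$:
$$\begin{aligned}\mu(h)={}&\frac{dH_{tu}(w)+dH_{-tu}(w)}2+\frac{dH_{tu}(v)-dH_{-tu}(v)}{2t}\\&+\frac{3c}{2t^3}\Big[t\,dH_{tu}(u)+t\,dH_{-tu}(u)-H(tu)+H(-tu)\Big].\end{aligned}\tag{2}$$
These are symmetric versions of the divided differences in [N]. We have
$$a=(d\exp_p)_{tu}\Big(\frac w2+\frac v{2t}+\frac{3c\,u}{2t^2}\Big),\qquad m=-\frac{3c}{2t^3},\tag{3}$$
and $b$ is obtained from $a$ by replacing $t$ with $-t$.

Expression (2) is smooth and even in $t$. It is therefore smooth in $s$, by Whitney's theorem on even functions. At $t=0$ it equals
$$\partial_w+\partial_u\partial_v+c\,\partial_u^3$$
in normal coordinates at $p$. So $E$ extends to a smooth bundle of distributions over $\bar B$.

By compactness, finitely many functions $\psi_l$ define a norm $\|\mu\|^2=\sum\mu(\psi_l)^2$ on $E$. Let $X$ be the unit sphere bundle. It is a compact manifold with boundary, of dimension
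$$e=4n-1+\epsilon.$$
The *base points* of $\sigma\in X$ are $x$ and $y$, or just $p$ on the boundary.

Let $\tilde X$ be the pullback of $X$ to $\bar F$. Tildes will denote preimages in $\tilde X$. An interior point has two lifts, and a boundary point has one. Let $\pi:\tilde X\to M$ be the first base point. At an interior point of $\tilde X$, the symbols $a$ and $m$ denote the coefficients at that base point.

Let $X^\circ=X_1\cup X_2\cup X_3$, where

* $X_1$ consists of the interior points with $a\neq0$ and $b\ne0$;
* $X_2$ consists of the boundary points with $c=0$ and $v\notin\mathbb Ru$;
* $X_3$ consists of the boundary points with $c\ne0$.

Thus $\dim X_2=e-1-\epsilon$, and $X_3$ is empty if $\epsilon=0$. On $X_2$, the symmetry of second derivatives gives a smooth involution
$$\theta(p,u;w,v)=(p,\,v/|v|;\,w,\,|v|u).$$
It commutes with $-1$, and satisfies $\theta\sigma\ne\pm\sigma$ and $\mu_{\theta\sigma}=\mu_\sigma$.

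**Lemma 2.**

1. *$X\setminus X^\circ$ is closed and is a finite union of manifolds of dimension at most $e-n$.*
2. *Distinct points of $X^\circ$ have the same distribution only if they are exchanged by $\theta$.*
3. *If $\sigma\in X^\circ$ and $0\ne\xi\in T_\sigma X$, then $\mu_\sigma$ and $\partial_\xi\mu$ are linearly independent.*

*Proof.* (1) The dimensions are immediate. The equation $a=0$ reads $t^2w+tv+3cu=0$. As $t\to0$, it forces $c=0$ and $v\in\mathbb Ru$. The same holds for $b=0$.

(2) The support and the symbol, which is $uv$ on $X_2$ and $cu^3$ on $X_3$, determine the point of $\bar B$ up to $\theta$.

(3) Since $\|\mu\|\equiv1$, it suffices to show that $\partial_\xi\mu=0$ forces $\xi$ to project to zero in $\bar B$. Dots denote derivatives along $\xi$.

On $X_1$, the parts of order two are $\dot xa$ and $\dot yb$. So $\dot x=\dot y=0$.

On $X_3$, the part of order five is $\dot s\,cu^5/10$, so $\dot s=0$. The part of order four is then $c\dot pu^3$, so $\dot p=0$. The part of order three is then $u^2(\dot cu+3c\dot u)$. As $\dot u\perp u$, we get $\dot u=0$.

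On $X_2$, the successive leading parts are $\dot s\,u^3v/6$, then $u(\dot pv+\dot cu^2)$, then $\dot uv+u\dot v$. Since $u$ and $v$ are coprime linear forms, we get $\dot s=0$, then $\dot p=0$ and $\dot c=0$, then $\dot u=0$. ∎

## 4. Positive holonomic functions on a generic zero set

Put $D=e-q+1$. The hypothesis of Theorem A says exactly that
$$2D\le n.$$
If $D\le0$, then $q>\dim X$, and Lemma 1 gives (a) directly. So assume $D\ge1$; in particular $n\ge2$.

At each point of $\tilde X_1$, $X_2$ and $X_3$, define a subspace $\mathcal K$ of codimension $n-1$ in the tangent space of $X$:
$$\mathcal K=\begin{cases}\{\xi: d\pi(\xi)\in\mathbb Ra\}&\text{on }\tilde X_1,\\ \{\xi: ds(\xi)=0,\ dp(\xi)\in\langle u,v\rangle\}&\text{on }X_2,\\ \{\xi: 6c\,dp(\xi)-ds(\xi)\,v\in\mathbb Ru\}&\text{on }X_3.\end{cases}$$

We use the following systems of equations for a function $g$ on $X$. With each one we record the dimension of the common solution set of $q-1$ functions, when it is cut out transversally.

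**(T1)** $g(\sigma)=0$, on each of $X_1$, $X_2\cup X_3$, $X_2$, and the manifolds making up $X\setminus X^\circ$. The dimensions are $D$, $D-1$, $D-1-\epsilon$, and at most $D-n$.

**(T2)** $g(\sigma)=dg(\xi)=0$, for $[\xi]\in\mathbb P(\mathcal K_\sigma)$. The dimension is $2D-n$ over $\tilde X_1$, and smaller over $X_2$ and $X_3$.

**(T3)** $g(\sigma_1)=g(\sigma_2)=0$, where each $\sigma_j$ ranges over one of $\tilde X_1,X_2,X_3$, with $\pi\sigma_1=\pi\sigma_2$ and $\mu_{\sigma_1}\ne\pm\mu_{\sigma_2}$. The dimension is $2D-n$ if both points are interior, and smaller otherwise. We also impose this system on two submanifolds of interior pairs: those with $a_1\parallel a_2$, and those with equal second base points. There too the dimension is smaller.

**(T4)** $g(\sigma_1)=g(\sigma_2)=g(\sigma_3)=0$, for points of $\tilde X_1$ with a common first base point and distinct second base points. The dimension is $3D-2n<0$.

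**(T5)** (Only for $\epsilon=1$.) $g(\sigma)=dg(\xi_1)=dg(\xi_2)=0$. Here $\sigma\in X_2$, the vectors $\xi_1\in T_\sigma\partial X$ and $\xi_2\in T_{\theta\sigma}\partial X$ are not tangent to $X_2$, and $dp(\xi_1)-dp(\xi_2)\in\langle u,v\rangle$. The dimension is $3D-n-2\le D-2$.

All these systems are independent, for configurations with base points in $U$. This is clear for (T1) and (T3), and it is Lemma 2(3) for (T2). In (T4), each distribution has a support point of its own. In (T5), $\mu_\sigma$ has order two, while the order-three parts of the two derivatives are nonzero multiples of $u^3$ and $v^3$ modulo $uv$.

Let $X_U$ be the set of points of $X$ whose base points all lie in $U$. A tuple of functions is *generic over $U$* if all the systems above are transverse for configurations in $X_U$.

**Proposition 3.** *Let $\Sigma\subset X_U$ be the zero set of $q-1$ smooth odd functions on $X_U$ that are generic over $U$. Suppose that $\pi:\tilde\Sigma\to U$ is proper, and that $\Sigma=\Sigma^+\sqcup-\Sigma^+$ with $\Sigma^+$ closed in $\Sigma$. Assume one of the following:*

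*(I) $\theta(\Sigma\cap X_2)$ is disjoint from $\Sigma$;*

*(II) $\Sigma^+\cap X_2$ is $\theta$-invariant.*

*Then some $h\in C^\infty(M)$ has $\hat h>0$ on $\Sigma^+$.*

*Proof.* By (T1), $\Sigma$ is a $D$-manifold in $X^\circ$ that meets the boundary transversally. By (T3), (T4) and Lemma 2(2), a nonempty fibre of $\pi:\tilde\Sigma^+\to U$ is one of the following:

1. one interior point;
2. one boundary point;
3. two boundary points $\sigma,\theta\sigma$, which happens only under (II);
4. two interior points with linearly independent vectors $a$.

There are only countably many fibres of the last kind. By (T2), we have
$$T\Sigma\cap\mathcal K=0\tag{4}$$
at every boundary point, and at all but countably many interior points of $\tilde\Sigma$.

Call $x\in U$ *good* if it has a neighbourhood $O\subset U$ and a function $\phi\in C^\infty(O)$ with the following property. For every $\rho\ge0$ in $C^\infty_c(O)$ and every $\sigma\in\Sigma^+$, we have $\mu_\sigma(\rho\phi)\ge0$, with strict inequality if $\rho$ is positive at a base point of $\sigma$.

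The good points form an open set. By properness, goodness of $x$ can be checked near the fibre over $x$. In particular, points with empty fibre are good.

**One interior point satisfying (4).** Here $\pi$ embeds a neighbourhood of the point as a submanifold $S$, and $a\notin TS$. Take $\phi$ with $\phi|_S=0$ and $d\phi(a)>0$. Then $\mu(\rho\phi)=\rho\,d\phi(a)$, so $x$ is good.

**One boundary point.** Take coordinates $(z,s)$ on $\Sigma$, and hence $(z,t)$ on $\tilde\Sigma$. Then
$$\pi(z,t)=\exp_{p(z,t^2)}\big(t\,u(z,t^2)\big).$$
The space $\mathcal K$ contains every $\xi$ tangent to $\partial X$ with $dp(\xi)\in\mathbb Ru$. By (4), $\pi$ therefore embeds a neighbourhood as a submanifold $S$ with
$$T_pS=dp(T\partial\Sigma)\oplus\mathbb Ru.$$
Let $\Lambda\subset S$ be the hypersurface $t=0$, and put $v^*=v-6c\,\partial_sp$.

We claim that $v^*\notin T_pS$. Otherwise $v^*-dp(\eta)\in\mathbb Ru$ for some $\eta\in T\partial\Sigma$. If $c\ne0$, then $\partial_s+\eta/(6c)\in\mathcal K$, contrary to (4). If $c=0$, then $\eta\in\mathcal K$, so $\eta=0$ and $v\in\mathbb Ru$, which is also impossible.

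In any chart, $\partial_t\pi=(d\exp_p)_{tu}(u)+2t\,\partial_sp+O(t^2)$. Together with (3), this gives
$$2t\,a-\frac{3c}t\,\partial_t\pi=v^*+O(t).\tag{5}$$
Choose functions $\phi_1,\phi_2$ such that
$$\phi_1|_S=0,\quad d\phi_1(v^*)\ne0,\qquad\phi_2|_\Lambda=0,\quad d\phi_2(u)\ne0,\tag{6}$$
and put $\phi=\phi_1\phi_2$. By (5), the function
$$J(z,t)=d\phi(a)=\frac{\phi_2}{t}\cdot t\,d\phi_1(a)$$
extends continuously to $t=0$, with the nonzero value $\frac12d\phi_2(u)\,d\phi_1(v^*)$. Since $\phi$ vanishes on $S$, formula (1) gives
$$\mu(\rho\phi)=\sum_\pm\rho(\pi(z,\pm t))\,J(z,\pm t).\tag{7}$$
By continuity this also holds at $t=0$. Choosing the sign of $\phi$ so that $J>0$ shows that $p$ is good.

**Two boundary points $\sigma,\theta\sigma$.** We now have two sheets $S_1\supset\Lambda_1$ and $S_2\supset\Lambda_2$; for $D=1$, $\epsilon=0$, they form the cross described in [H]. By (II), both sheets contain
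$$\Lambda_0=p(\Sigma\cap X_2\text{ near }\sigma).$$
We claim that $T_pS_1\cap T_pS_2=T_p\Lambda_0$. Suppose that
$$dp(\xi_1)+r_1u=dp(\xi_2)+r_2v,\qquad\xi_1\in T_\sigma\partial\Sigma,\quad\xi_2\in T_{\theta\sigma}\partial\Sigma.$$
If $\xi_2$ is tangent to $X_2$, then $\xi_1-d\theta(\xi_2)\in T\Sigma\cap\mathcal K=0$. So $r_1=r_2=0$, and the vector lies in $T_p\Lambda_0$. The same argument applies if $\xi_1$ is tangent to $X_2$.

If neither is tangent, then $\epsilon=1$ and $(\sigma,\xi_1,\xi_2)$ solves (T5). We can rescale $(\xi_1,\xi_2)$, and we can add $(\eta,d\theta(\eta))$ for any $\eta\in T_\sigma(\Sigma\cap X_2)$. This gives a $(D-1)$-dimensional family of solutions of (T5), a contradiction. The claim follows.

In a chart, parametrize $S_j$ by $\gamma_j(z,z_j)$ so that $\gamma_1(z,0)=\gamma_2(z,0)$ parametrizes $\Lambda_0$ and the last component of $z_j$ defines $\Lambda_j$. By the claim,
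$$\gamma_1(z,z_1)+\gamma_2(z,z_2)-\gamma_1(z,0)$$
is an immersion, so it extends to a coordinate system on $M$.

Let $\phi_1$ be the last component of $z_2$, and $\phi_2$ the last component of $z_1$. Since $c=0$ at both points, (6) holds for $S_1$. It holds for $S_2$ with the roles of $\phi_1$ and $\phi_2$ exchanged. So (7) holds on both sheets for the single function $\phi=\phi_1\phi_2$. At the two points, $2J$ equals $\mu_\sigma(\phi)$ and $\mu_{\theta\sigma}(\phi)$, and these are equal. One choice of sign therefore works for both sheets, and $p$ is good.

**The remaining points.** Only countably many points are not good. The fibre over such a point $x$ consists of one or two interior points, with independent vectors $a$. Choose $\psi$ with $\psi(x)=0$ and $d\psi(a)>0$ at each of them.

By properness, there is a closed ball $Q\subset U$ centred at $x$ such that every point of $\tilde\Sigma^+$ over $Q$ is interior, has its second base point outside $Q$, and satisfies $d\psi(a)+m\psi>0$.

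Some smaller concentric sphere consists of good points. So does a thin closed shell $A\subset\operatorname{int}Q$ around that sphere. Take a cutoff $\chi$ equal to $1$ on the ball enclosed by $A$, and to $0$ beyond $A$. Then $\mu_\sigma(\chi\psi)\ge0$ for every $\sigma\in\Sigma^+$ with no base point in $A$. The inequality is strict if $x$ is a base point.

The points of $\Sigma^+$ with a base point in $A$ form a compact set. Adding large multiples of finitely many functions $\rho\phi$, supplied by good points, makes the value positive on this set as well.

**Conclusion.** For every $\sigma\in\Sigma^+$ we have found $h_\sigma\in C_c^\infty(U)$ with $\hat h_\sigma\ge0$ on all of $\Sigma^+$ and $\hat h_\sigma(\sigma)>0$. Countably many of the open sets $\{\hat h_\sigma>0\}$ cover $\Sigma^+$. Sum the corresponding functions with positive coefficients small enough for convergence in $C^\infty(M)$. ∎

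## 5. Proof of Theorem A

Assume (c). Pushing $\bar B$ into $B$ along its collar, and smoothing, gives a smooth odd map $G:X\to\mathbb R^q\setminus0$.

### Step 1: the first $q-D$ coordinates

Suppose that $G_1,\dots,G_{i-1}$ are holonomic, where $i\le q-D$. Perturb the first $q-D$ coordinates holonomically over $M$, and the last $D$ by arbitrary smooth odd functions. Since $X$ is compact, small perturbations keep $G$ nowhere zero.

By Lemma 1, we can make $(G_j)_{j\ne i}$ generic over $M$. At the same time we can make the following system transverse on $X_2$:
$$G_j(\sigma)=0\quad(j\ne i),\qquad G_j(\theta\sigma)=0\quad(j>q-D).$$
This is possible because an odd function can take arbitrary values at $\sigma$ and $\theta\sigma$. The system has $q-1+D=e>\dim X_2$ equations, so it has no solutions.

Hence Proposition 3(I) applies with $U=M$, and we replace $G_i$ by a holonomic function. After $q-D$ steps we have
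$$G=(\hat f',g),\qquad f':M\to\mathbb R^{q-D},\quad g:X\to\mathbb R^D.$$

### Step 2: locating the failure of symmetry

Perturb once more, so that $\hat f'$ is itself generic over $M$. Its zero set $Y$ is compact, of dimension $2D-1<n$, and lies in $X^\circ$ by Lemma 2(1). The compact set $Y_2=Y\cap X_2$ is $\theta$-invariant, and $g$ has no zero on $Y$. So the sets
$$Z=\{\tau\in Y_2:\ g(\tau)+r\,g(\theta\tau)=0\text{ for some }r>0\},\qquad L=p(Z)$$
are compact. We can choose this perturbation so that, in addition:

**(L1)** the interior points of $Y$ with a base point in $L$ form the smooth image of a manifold of dimension at most $D-2$;

**(L2)** no interior point of $Y$ has both base points in $L$.

To see this, start from the system $\hat f'(\sigma)=0$ on $\tilde X_1$, of dimension $2D-1$. Attach to one or to both base points a pair $(\tau,r)\in X_2\times(0,\infty)$ lying over that point, subject to
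$$\hat f'(\tau)=0,\qquad g(\tau)+r\,g(\theta\tau)=0.$$
Each attached pair adds at most $e-n$ variables and exactly $q$ equations. It thus changes the dimension by at most $D-1-n\le-D-1$.

The distribution $\mu_\sigma$ has order one, and the attached distributions have order two at distinct points, so they are independent. The values of $g$ at the points $\tau$ can be varied freely. Lemma 1 now gives dimension at most $D-2$ for one attached pair, and at most $-3$ for two. This proves (L1) and (L2).

From now on $f'$ and $L$ are fixed. Put $U=M\setminus L$. Let $N\subset X$ be the open set obtained by deleting the boundary points over $L$. It contains the whole interior of $X$.

We symmetrize $g$ on $N$. Extend $(g\circ\theta)|_{Y_2}$ to a smooth odd map $g^\theta$ on $X$. The open set
$$\{\sigma\in N:\ g(\sigma)+r\,g^\theta(\sigma)\ne0\text{ for all }r\in[0,1]\}$$
contains $Y_2\cap N$, which is closed in $N$. Choose a smooth even function $\chi:N\to[0,1]$ supported in this open set and equal to $1$ on $Y_2\cap N$. Replace $g$ by $g+\chi g^\theta$. Now
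$$G\text{ is nowhere zero on }N,\qquad G\circ\theta=G\text{ on }Y_2\cap N.\tag{8}$$

### Step 3: the last $D$ coordinates

We replace these coordinates one at a time, keeping (8).

If $h_j\in C_c^\infty(U)$, then $\hat h_j$ has compact support in $N$. We may therefore require $\kappa_j|\hat h_j|\le2^{-j}|G|/(2q)$ on $N$. With this choice, holonomic perturbations over $U$ preserve (8). They also keep holonomic coordinates holonomic.

Fix $i>q-D$, and perturb the other $D-1$ coordinates of $g$ in this way. Applying Lemma 1 on the solution manifolds of (T1)–(T5) for $\hat f'$, we make $(G_j)_{j\ne i}$ generic over $U$.

By (L2), every point described in (L1) has a support point in $U$. So Lemma 1 also lets us arrange that these $D-1$ coordinates have no common zero on that set, whose dimension is at most $D-2$.

The zero set $\Sigma\subset N$ of $(G_j)_{j\ne i}$ now lies in $X_U$. The map $\pi:\tilde\Sigma\to U$ is proper, because the preimage in $\tilde X$ of a compact subset of $U$ is a compact subset of $\tilde N$. By (8), $\Sigma^+\cap X_2$ is $\theta$-invariant. So Proposition 3(II) replaces $G_i$ by a holonomic function, and (8) still holds.

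At the end, $G=\hat f$ for a smooth map $f:M\to\mathbb R^q$, and $G$ has no zero in the interior of $X$. This is (a). ∎

## 6. Proof of Theorem B

### A pushforward formula

Cohomology has coefficients $\mathbb F_2$ unless stated otherwise. Write $w(M)=\prod_{i=1}^n(1+t_i)$ with formal roots $t_i$, and let $\bar w=\sum\bar w_j$ be its inverse. Let $\pi,\pi':\bar F\to M$ be the two projections, and pull $E_\epsilon$ back to $\bar F$.

**Lemma 4.**
$$\pi_*\bar w(E_0)=\bar w\sum_{2^k\ge n}\mathrm{Sq}(\bar w_{2^k-n}),\qquad\pi_*\bar w(E_1)=0.$$

*Proof.* Let $\ell$ be the line bundle of the divisor $\{t=0\}$, and put $\delta=w_1(\ell)$. By (3), the maps $\mu\mapsto tb$ and $\mu\mapsto t^3m$ give exact sequences
$$0\to\pi^*TM\to E_0\to\pi'^*TM\otimes\ell\to0,\qquad0\to E_0\to E_1\to\ell^{\otimes3}\to0.$$
Hence
$$\bar w(E_\epsilon)=\pi^*\bar w\cdot(1+\delta)^{-\epsilon}\prod_i(1+\pi'^*t_i+\delta)^{-1}.$$

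The divisor is $\mathbb P(TM)$, and $\ell$ restricts to its tautological bundle. So $\pi_*(\delta^j\pi'^*\gamma)=\gamma\,\bar w_{j-n}$ for $j\ge1$. The term with $j=0$ contributes nothing, since $\bar w_n(M)=0$.

Now treat $\delta$ as an indeterminate. Since $\sum_j\bar w_{j-n}\delta^{-j}=\prod_i(\delta+t_i)^{-1}$, we obtain the formal residue
$$\pi_*\bar w(E_\epsilon)=\bar w\cdot\operatorname{Res}\frac{d\delta}{\delta(1+\delta)^\epsilon\prod_i(1+t_i+\delta)(t_i+\delta)}.$$
Substitute $z=\delta+\delta^2$. Then $dz=d\delta$ and $\delta=\sum_{k\ge0}z^{2^k}$, and the $i$th factor of the product becomes $z+t_i+t_i^2$. The residue is therefore the constant term of
$$\Big(1+\sum_{k\ge0}z^{2^k}\Big)^{1-\epsilon}\ \sum_{j\ge0}\mathrm{Sq}(\bar w_j)\,z^{-n-j}.\qquad∎$$

### The lower bound

Let $M=P_n$ and $\alpha=\alpha(n)$. Let $x_i$ be the generator coming from the $i$th factor. Then
$$\bar w=\prod_i(1+x_i+\dots+x_i^{n_i-1}).$$
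Put $y=\prod_i(x_i+x_i^2+x_i^4+\cdots)$, so that $\mathrm{Sq}\,y=x_1\cdots x_\alpha$. Wu's formula gives $\langle\bar w\,\mathrm{Sq}\,\gamma,[M]\rangle=\langle\gamma,[M]\rangle$ for every $\gamma$. By Lemma 4,
$$\big\langle\bar w_{2n-\alpha}(E_0)\,\pi^*(x_1\cdots x_\alpha),[\bar F]\big\rangle=\sum_k\langle\bar w_{2^k-n}\,y,[M]\rangle.$$
The right side counts, modulo two, the solutions in powers of two of
$$r_1+\dots+r_\alpha+r_{\alpha+1}=2n,\qquad r_i\le n_i\ \ (i\le\alpha).$$

We show by induction that there is exactly one solution, and that it has $r_{\alpha+1}\le2n_\alpha$. Any solution satisfies $n\le r_{\alpha+1}<2n$. If $\alpha=1$, this forces $r_1=r_2=n$. If $\alpha\ge2$, it forces $r_{\alpha+1}=2n_\alpha$. What remains is the same problem for $n-n_\alpha$. Its unique solution is admissible, because it has $r_\alpha\le2n_{\alpha-1}\le n_\alpha$.

So $\bar w_{2n-\alpha}(E_0)$ is nonzero on $\bar F$, and hence on $\bar B\simeq B$. Since $E_0$ has rank $2n$, it cannot embed in a trivial bundle of rank less than $4n-\alpha$. The implication (a)⇒(b) holds for every $q$, so (1) follows.

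### The upper bounds

Cohen's immersion theorem [C] states that every closed manifold of dimension $d>1$ immerses in $\mathbb R^{2d-\alpha(d)}$.

Applied to the double of $\bar B$, it embeds $E_0$ in the trivial bundle of rank $4n-\alpha(n)$. Applied to the circle bundle of $\lambda\oplus\mathbb R$ over that double, it embeds $E_1$ in the trivial bundle of rank
$$4n+2-\alpha(2n+1)=4n+1-\alpha(n).$$
We have $\alpha(n)\le n/2$ for $n=2$ and for $n\ge4$, so Theorem A applies. This proves (2), and the second bound in (3).

It remains to embed $E_1$ in the trivial bundle of rank $4n-1$. Theorem A then applies for $n\ge4$.

The manifold $\bar B$ is connected with nonempty boundary, so it has the homotopy type of a $(2n-1)$-complex. It suffices to represent the stable inverse of $E_1$ by a bundle of rank $2n-2$. The only obstruction is the twisted Bockstein [St, §38]
$$\beta\,\bar w_{2n-2}(E_1)\in H^{2n-1}(\bar B;\mathbb Z_{w_1(E_1)})\cong H_1(\bar B,\partial\bar B;\mathbb Z_\lambda).$$

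The groups $H_*(\bar B,\partial\bar B;\mathbb Z_\lambda)$ are computed by the sign-twisted coinvariants of the free $\mathbb Z[\mathbb Z/2]$-complex $C_*(M\times M,\Delta)$. The difference of the two projections defines a chain map $\Psi$ from these coinvariants to $C_*(M)$.

Now $H_0(M\times M,\Delta)=0$. The same difference identifies $H_1(M\times M,\Delta)$ with $H_1(M)$, and the swap acts on this group by $-1$. Hence $\Psi$ is an isomorphism on integral $H_1$.

Modulo two, the preimage in $\bar F$ of a relative cycle dual to a class on $\bar B$ is dual to the pullback of that class. So $\Psi$ sends the dual of $\bar w_{2n-2}(E_1)$ to the dual of $\pi_*\bar w_{2n-2}(E_1)$, which is zero by Lemma 4. Since $\Psi$ commutes with Bocksteins, the obstruction vanishes. ∎

## 7. General linear conditions

### Setup

Realize $M$ as a nonsingular real algebraic subset of $\mathbb R^d$ (Nash–Tognoli). Extend functions from $M$ to $\mathbb R^d$ by a fixed continuous linear operator. Let $\mathcal D_m$ be the set of distributions annihilating some product $\mathfrak m_{x_1}\cdots\mathfrak m_{x_m}$ of maximal ideals of $C^\infty(M)$, with repetitions allowed. Let $V$ be the space of restrictions to $M$ of polynomials of degree less than $2m$ in each variable.

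Consider the tensor-product Hermite interpolant of $h$ whose nodes are the coordinates of $x_1,\dots,x_m$. It has degree less than $m$ in each variable and depends continuously on $h$ and the $x_i$. It is congruent to $h$ modulo $\mathfrak m_{x_1}\cdots\mathfrak m_{x_m}$.

Applied to differences, which lie in $\mathcal D_{2m}$, this shows that $\mathcal D_m\to V^*$ is injective. Together with the compactness of $M^m$, it shows that the image is closed and that $(\mu,h)\mapsto\mu(h)$ is continuous on it. We call $\mathcal C\subset\mathcal D_m$ *semialgebraic* if its image in $V^*$ is. All the examples in §1 are.

In this section, $X$ is the set of unit vectors of $\overline{\mathcal C}\subset V^*$. It is compact and semialgebraic of dimension $e$.

A map $f$ satisfies $\mathcal C$ stably if and only if $\hat f$ has no zero on $X$. One direction follows from compactness. For the other, suppose that $\mu(f)=0$, where $\mu\in X$ is the limit of $\mu_j\in\mathcal C$. Choose $h$ with $\mu(h)=1$. Then the maps $f-h\,\mu_j(f)/\mu_j(h)$ converge to $f$ and violate $\mathcal C$. In particular, the condition in Theorem C is necessary.

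The distributions with a given number of support points and given orders form a smooth semialgebraic manifold, which we call a *type*. Put $A_0=X$. Let $Y_j$ be the set of points near which $A_j$ is a smooth submanifold, of dimension $\dim A_j$, of a single type. Put $A_{j+1}=A_j\setminus Y_j$. This is a closed semialgebraic set of smaller dimension [Sh, I.2.9], so the process stops.

The strata $Y_j$ are invariant under $-1$, and under diffeomorphisms followed by normalization. Hence each local choice of a support point is a submersion $\pi:Y_j\to M$.

Let $\Gamma$ be the closure in $X\times M$ of $\{(\mu,x):x\in\operatorname{supp}\mu\}$. It has dimension $e$. By invariance, all its fibres over $M$ have dimension $e-n$.

### Proof of Theorem C

Put $D=e-q+1$, so that $2D<n$. Approximate the given odd map by an odd polynomial map $G$ with no zero on $X$. We replace its coordinates one at a time.

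At step $i$, a small holonomic perturbation gives the zero set $\Sigma$ of the other coordinates the following three properties.

**(P1)** *If $\mu,\mu'\in\Sigma$ and $(\mu,x),(\mu',x)\in\Gamma$, then $\mu'=\pm\mu$.*

Indeed, the triples $(\mu,\mu',x)$ with $\mu'\neq\pm\mu$ form a semialgebraic set of dimension at most $2e-n<2(q-1)$. Apply Lemma 1 on its strata.

**(P2)** *$\Sigma\cap Y_j$ is cut out transversally, and each $\pi$ immerses it in $M$.*

For the second assertion, the pairs $(\mu,[\xi])$ with $d\pi(\xi)=0$ form a manifold of dimension at most $2e-n-1$. The distributions $\mu$ and $\partial_\xi\mu$ are independent, because moving a support point raises the order, while the norm of $\mu$ is constant.

**(P3)** *The symbol of $\mu\in\Sigma\cap Y_j$ at $\pi(\mu)$ does not vanish identically on the conormal space of this immersion.*

Put $r=\dim Y_j-(q-1)\le D$. Consider the pairs $(\mu,T)$ in which $T\subset T_\mu Y_j$ is an $r$-plane on which $d\pi$ is injective. They form a manifold of dimension $r+(r+1)(q-1)$.

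The pairs whose symbol vanishes on $d\pi(T)^\perp$ have codimension at least $n-r>r$. This is because each of the $n-r$ vectors in a basis of $d\pi(T)^\perp$ must be a zero of a nonzero polynomial. The equations $G_l(\mu)=0$ and $dG_l|_T=0$, for $l\ne i$, number $(r+1)(q-1)$. They are independent by the rule for symbols in §2. So generically they have no solution among these pairs.

We now construct local functions. Take $\mu\in\Sigma^+\cap Y_j$ and a support point $x$, of order $\ell$. By (P2) and (P3), there is a function $\phi$ near $x$ that vanishes on the immersed sheet and has the symbol of $\mu$ nonzero on $d\phi$. Let $\rho\ge0$ be a bump function that is positive at $x$.

If $\rho$ has small enough support, then (P1) and compactness show that every $\mu'\in\Sigma^+\cap A_j$ whose support meets that of $\rho$ is close to $\mu$. Such a $\mu'$ lies in $Y_j$, and
$$\mu'(\rho\phi^\ell)=\ell!\,\rho(\pi\mu')\cdot\mathrm{symbol}_{\mu'}(d\phi).$$
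So one of $\pm\rho\phi^\ell$ gives a holonomic function that is nonnegative on $\Sigma^+\cap A_j$ and positive at $\mu$.

Suppose inductively that $\hat h>0$ on $\Sigma^+\cap A_{j+1}$. Then $\Sigma^+\cap A_j\cap\{\hat h\le0\}$ is a compact subset of $Y_j$. Adding large multiples of finitely many local functions makes $\hat h>0$ on $\Sigma^+\cap A_j$.

By descending induction on $j$, we get $\hat h>0$ on $\Sigma^+$, and we replace $G_i$ by $\hat h$. After $q$ steps, $G$ is holonomic and nowhere zero on $X$. ∎

### Proof of Corollary D

By Theorem C with $q=e$, we need an odd map $X\to\mathbb R^e\setminus0$.

Let $X'\subset X$ consist of the elements of $\mathcal C$ with $k$ support points, all of order one in the $k$-skew case. It is open in $X$, it is an $e$-manifold, and its complement has smaller dimension. So for generic $f:M\to\mathbb R^e$, the map $\hat f$ has finitely many zeros, all in $X'$. In the $k$-regular case, choose $f$ with positive first coordinate. Every zero then has coefficients of both signs.

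Each zero can be joined, through $X'$, to a limit in which exactly two points collide. In the $k$-regular case, use two points with opposite signs and obtain a limit with symbol $u$. In the $k$-skew case, use (2) to obtain symbol $u^3$.

Any element of $\mathcal C$ near such a limit has two points near the collision, and one near each of the other $k-2$ support points. The symbol determines the direction of collision. Hence the divided-difference coordinates of §3 identify a neighbourhood of the limit in $X$ with an open subset of a half-space. (Include the vector $(\delta_x+\delta_y)/2$ in the frame; in the $k$-regular case, the only other frame vector for the pair is $(\delta_x-\delta_y)/2t$.)

Since $e\ge3$, we can choose the joining arcs to be embedded and disjoint in $X/\pm1$. Pushing the boundary inward along them gives an equivariant map from $X$ into the complement of the zeros. Its composition with $\hat f$ is the required odd map. ∎
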